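\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Min-Conflicts on the Chessboard: A Bounded Number of Repairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the min-conflicts heuristic for the $n$-queens problem, due to Minton, Johnston, Philips and Laird (1990). The rows of the board are first filled greedily, one after the other. Then an attacked queen is repeatedly moved to a least attacked square of its row, until no two queens attack each other.

Minton et al.\ observed that the number of repairs does not grow with $n$. We give what appears to be the first proof of this phenomenon. We let the greedy phase break ties at random according to a fixed positive Lipschitz weight, and show that the number of repairs is bounded in probability whenever the fluid limit of that phase saturates no diagonal. We verify this condition for a family of weights that includes an explicit one. For the constant weight of the original experiments we have only numerical evidence for the condition, so in that case our result is conditional.
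\end{abstract}

\section{Introduction}

This paper concerns the \emph{min-conflicts heuristic} of Minton, Johnston, Philips and Laird~\cite{MJPL90,MJPL92}, applied to the task of placing $n$ non-attacking queens on an $n\times n$ board. In a \emph{greedy phase} the rows are filled from top to bottom, each on a square that is attacked by as few of the earlier queens as possible. In the \emph{repair phase} that follows, a random attacked queen is moved to a least attacked square of its row, and this is repeated until no attack is left. We are interested in the number of such moves, which we call the \emph{repair time}.

The experiments in~\cite{MJPL92} gave an average repair time of roughly $50$ on boards of all sizes up to $n=10^6$. Sosi\v{c} and Gu~\cite{SG94} reported similar behaviour for a method based on swaps. That the repair time is essentially independent of $n$ has become a textbook illustration of the power of local search~\cite{RN}. To our knowledge, however, no bound on it has been proved, not even that it is finite with high probability. The random greedy processes that have been analysed rigorously~\cite{LS22,BK21,Sim23} are stopped while a growing number of rows is still empty, and a separate absorption procedure completes the solution.

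Our main contribution is an analysis of the greedy phase down to its last few rows. We allow this phase to break ties with bounded, slowly varying weights. We show that it leaves only $O(1)$ attacking pairs, and that min-conflicts removes them in $O(1)$ steps, provided that a deterministic system of equations does not degenerate.

\paragraph{Model \& Results.}
The square in row $i$ and column $y$ is $(i,y)\in[n]^2$. A \emph{diagonal} is a set on which $y-i$ or $y+i$ is constant, and a \emph{line} is a column or a diagonal. The \emph{conflicts} of $(i,y)$ are the queens outside row $i$ that share a line with it. A \emph{weight} is a Lipschitz function $\omega:[0,1]^2\to(0,\infty)$, not depending on $n$.

In the greedy phase, for $i=1,\dots,n$, the queen of row $i$ is put on one of the squares $(i,y)$ with the fewest conflicts, chosen with probability proportional to $\omega(i/n,y/n)$. Thus any two tied squares have comparable probabilities. Let $X_n$ be the number of attacking pairs at the end of this phase. A \emph{repair} selects an attacked queen uniformly at random and moves it to a uniformly random square of its row with the fewest conflicts. (Our proofs apply whether or not the queen is allowed to stay where it is.) The repair time $T_n$ is the number of repairs until no queen is attacked.

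The \emph{fluid system} of $\omega$ describes the densities $A$, $D_+$ and $D_-$ of unoccupied columns and diagonals at the point $(t,y)$ of the rescaled board, at the moment when row $tn$ is reached:
\begin{equation}\label{fluid}
\begin{gathered}
A(t,y)=1-\int_0^t\rho(s,y)\,ds,\qquad
\rho=\frac{\omega AD_+D_-}{z},\qquad z(t)=\int_0^1\omega AD_+D_-\,dy,\\
D_+(t,y)=1-\int_0^{\min\{t,y\}}\!\!\rho(t-s,y-s)\,ds,\qquad
D_-(t,y)=1-\int_0^{\min\{t,1-y\}}\!\!\rho(t-s,y+s)\,ds .
\end{gathered}
\end{equation}
We call $\omega$ \emph{regular} if \eqref{fluid} has a continuous positive solution on $[0,1)\times[0,1]$ in which $D_+$ and $D_-$ are bounded away from zero. Our first result bounds the repair time.

\begin{thm}\label{main}
Let $\omega$ be regular. For every $q\ge1$ there is a $C>0$ such that, as $n\to\infty$ and uniformly in $m\ge1$,
\[
\Pb(X_n\ge m)\le Cm^{-q}+o(1)\qquad\text{and}\qquad \Pb(T_n\ge m)\le Cm^{-q}+o(1).
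\]
\end{thm}

\noindent The second result supplies regular weights.

\begin{thm}\label{weights}
Let $\rho:[0,1]^2\to(0,\infty)$ be Lipschitz. Suppose that $\rho$ has integral $1$ over every row and every column, and that $\int\rho(t,u\pm t)\,dt<1$ for all $u$ and both signs, where the integral is over the part of the diagonal inside the square. Define $A,D_+,D_-$ by the integrals in \eqref{fluid}. Then $\omega=(1-t)\rho/(AD_+D_-)$ is a regular weight. The assumptions hold for
\[
\rho(t,y)=1-\tfrac12\cos(2\pi t)\cos(2\pi y).
\]
\end{thm}

Together the theorems show, without any hypothesis, that min-conflicts with an explicit random tie-breaking rule in its greedy phase solves the $n$-queens problem with a number of repairs that is bounded in probability. The repair phase is the standard one. The greedy phase fits the description in~\cite{RN}, since every queen in turn receives a square with the fewest conflicts.

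The experiments in~\cite{MJPL92} break ties uniformly, which is the case $\omega\equiv1$. \emph{We do not prove that this weight is regular.} For it, Theorem~\ref{main} reduces the observed behaviour to a property of the single system~\eqref{fluid}, in which neither $n$ nor any randomness appears.

\paragraph{Directions for Future Research.}
The main remaining task is to show that $\omega\equiv1$ is regular. A trapezoidal integration of \eqref{fluid} along its lines, with mesh $1/10$, gives
\[
\min_yD_\pm(t,y)\approx 0.79,\ 0.59,\ 0.40,\ 0.24,\ 0.10\qquad\text{at}\qquad t=0.2,\ 0.4,\ 0.6,\ 0.8,\ 1.
\]
It also gives $\int_0^1(1-t)z(t)^{-1}dt\approx3.1$ for the mean number of random empty columns that have to be tried per row, in line with the $3.08n$ trials used in~\cite{SG94}. This calculation has no error control and is not used below. It would also be interesting to find the limit law of $T_n$, and to treat a uniformly random initial placement.

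\paragraph{Related Work.}
Explicit solutions for all $n\ge4$ have long been known; see the survey~\cite{BS09}. Morris~\cite{Mor92} explained the success of local search by estimating the density of solutions among local optima, without following the process itself. Luria and Simkin~\cite{LS22} and Bowtell and Keevash~\cite{BK21} constructed solutions by running a random greedy process on the torus and then using absorbers. As remarked in~\cite{LS22}, the varying lengths of the diagonals make a greedy process on the ordinary board hard to analyse.

The closest work is that of Simkin~\cite{Sim23}, who counted solutions by steering a random construction along a prescribed density. Theorem~\ref{weights} follows this idea, and the rotations in Section~\ref{sec:last} are a three-queen version of the absorbers of~\cite{LS22}. We also use the differential equation method~\cite{Wor95}, an iteration of a hierarchy of correlations in the style of Lanford~\cite{Lan75}, and the switching method~\cite{MW90}.

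\subsection{Main Proof Ideas}

Call a square \emph{safe} if it has no conflicts. The aim is to show that a row that is reached with $k$ empty columns has $\Omega(k)$ safe squares, until $k$ is bounded. While $k$ is linear in $n$ this follows from a computation of one-step drifts, see Section~\ref{sec:first}.

Later the empty columns form a small and biased set, because a column is more likely to stay empty if many of its squares are attacked. We do not try to control this bias. Instead we condition on the set of empty columns, and clear the diagonals of a given square by permuting the columns of three earlier queens. The three queens are taken from rows whose distances to the bottom of the board are comparable. Then the probability of the history changes by a bounded factor, and the contributions of all scales have a bounded sum. Queens in the most recent rows cannot be moved in this way, but they block few of the relevant squares. This is done in Section~\ref{sec:last}.

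The same estimates show that a positive fraction of all squares is never attacked diagonally. In Section~\ref{sec:repair} we deduce that a conflict has a good chance of being passed on to an empty column within four repairs.

\paragraph{Notation.}
We put $L=\lceil\ln^2n\rceil$ and $k_i=n-i+1$. A square is \emph{open} if neither of its diagonals contains a queen. So a square of the current row is safe if and only if it is open and its column is empty. Let $s_i$ be the number of safe squares in row $i$ when this row is reached, and let $Z_i$ be their total weight. If $s_i>0$, then a safe square is chosen with probability equal to its weight divided by $Z_i$. The \emph{load} of a diagonal in row $i$ is $1/k_i$ if it meets row $i$ in a column that is empty when the row is reached, and $0$ otherwise. We write whp for ``with probability $1-o(1)$'', and $n$ is always sufficiently large.

\section{Preliminaries}

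Here we collect the martingale estimates that we need and some simple properties of \eqref{fluid}.

\subsection{Martingale Estimates}

\begin{thm}[Freedman~\cite{Fre75}]\label{freedman}
Let $(M_j)$ be a martingale whose increments are at most $b$ in absolute value and whose conditional variances sum to at most $V$. Then for $x>0$
\[
\Pb\big(\max_j|M_j-M_0|\ge x\big)\le2\exp\big(-x^2/(2V+bx)\big).
\]
\end{thm}

\begin{fact}\label{fact}
Let $N_1,N_2,\dots\in\{0,1,2\}$ be a finite adapted sequence, and let $p_j$ be the expectation of $N_j$ given the past.
\begin{enumerate}
\item[(a)] If $\sum_jp_j\le\mu$, then $\Ex\exp(\sum_jN_j)\le e^{4\mu}$.
\item[(b)] If all $N_j\le1$, then $\Pb(\sum_jN_j=0,\ \sum_jp_j\ge x)\le e^{-x}$.
\end{enumerate}
\end{fact}

\noindent Indeed, $\prod_je^{N_j-4p_j}$ and $\prod_j(1-N_j)e^{p_j}$ are supermartingales in the respective cases.

\subsection{Regular Weights}

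Multiplying $\omega$ by a constant changes neither the algorithm nor regularity. So we assume that $1\le\omega\le W$. Let $\omega$ be regular, with $D_\pm\ge\kappa>0$. Since $\int_0^1\rho\,dy=1$, we have $\int_0^1A\,dy=1-t$. Moreover, $\partial_t\ln A=-\omega D_+D_-/z$. Hence
\begin{equation}\label{basic}
\kappa^2(1-t)\le z(t)\le W(1-t)\qquad\text{and}\qquad A(t,y)\le(1-t)^{\gamma_0},\quad\text{where }\gamma_0=\kappa^2/W .
\end{equation}
We also set $c_0=\gamma_0/2$.

\paragraph{Proof of Theorem~\ref{weights}.}
The functions $D_\pm$ are Lipschitz on $[0,1]^2$, and by compactness they are bounded away from zero. The same is true for $A(t,y)/(1-t)=\int_0^1\rho(t+s(1-t),y)\,ds$. Thus $\omega$ is a weight. We have $z(t)=1-t$, so \eqref{fluid} holds.

In the example the row and column integrals are $1$. By symmetry it is enough to consider the diagonals $y=t+u$ with $0\le u\le1$, for which the integral is
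\[
(1-u)\Big(1-\frac{\cos2\pi u}{4}\Big)+\frac{\sin2\pi u}{8\pi}.
\]
This equals $3/4$ at $u=0$. It is at most $1-3u/4$ for $u\le1/4$, and at most $15/16+1/(8\pi)<1$ for $u\ge1/4$.\qed

\section{The First Rows}\label{sec:first}

From now on $\omega$ is regular. In this section we fix $\varepsilon>0$ and prove the following statement.

\begin{prop}\label{first}
Whp $s_i\ge c_0k_i$ for all $i$ with $k_i\ge\varepsilon n$, and every diagonal has total load at most $2/\gamma_0$ in these rows.
\end{prop}

We regard lines as subsets of $\mathbb Z^2$, including those that miss the board. Let $\xi_\ell(j)$ be the indicator that rows $1,\dots,j$ contain no queen on the line $\ell$. If $\ell$ meets row $j$ in a square $(j,y)$ of the board, put $r_\ell(j)=n^{-1}(\rho/F)(j/n,y/n)$, where $F$ is the one of $A,D_+,D_-$ that corresponds to the direction of $\ell$. Otherwise put $r_\ell(j)=0$. Let $f_\ell(j)=\exp(-\sum_{j'\le j}r_\ell(j'))$.

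Along its own lines $\ln F$ decreases at rate $\rho/F$. So $f_\ell(j-1)=F(j/n,y/n)+o(1)$, uniformly for $k_j\ge\varepsilon n$. If $\ell',\ell''$ are the other two lines through $(j,y)$, it follows that
\begin{equation}\label{rate}
r_\ell(j)=\frac{\omega(j/n,y/n)f_{\ell'}(j-1)f_{\ell''}(j-1)}{n\,z(j/n)}+o(1/n).
\end{equation}
For a set $S$ of lines, write $\xi_S$ and $f_S$ for the products over $\ell\in S$, and $S+y$ for the translate of $S$ by $y$ columns. Define
\[
\Delta_m(j)=\frac1n\max_{S,I}\Big|\sum_{y\in I}\big(\xi_{S+y}(j)-f_{S+y}(j)\big)\Big|\le1,
\]
where $|S|\le m$ and $I\subseteq[n]$ is an interval. Only $n^{O(m)}$ pairs $(S,I)$ matter. As $\omega$ is Lipschitz, summation by parts shows that inserting the weights of consecutive squares of a row into the sum costs only a constant factor. In particular, for $k_j\ge\varepsilon n$,
\begin{equation}\label{Z}
Z_j=n\,z(j/n)+O\big(n\Delta_3(j-1)\big)+o(n).
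\end{equation}
Let $\tau_0$ be the first $j$ such that $Z_j<nz(j/n)/2$ or $k_j<\varepsilon n$.

\begin{lem}\label{hier}
For every fixed $m$, $\max_{j<\tau_0}\Delta_m(j)\to0$ in probability.
\end{lem}

\begin{proof}
Fix $S$ and $I$, and let $N(j)=\sum_{y\in I}\xi_{S+y}(j)$. This changes by at most $m$ in each step. We may ignore the at most $m^2$ rows in which two lines of $S$ cross. In any other row $j<\tau_0$, let $\ell\in S$ pass through $(j,y_\ell)$, and let $S_\ell$ consist of $S$ and the two other lines through this point. The conditional expectation of $N(j)-N(j-1)$ is
\[
-\frac1{Z_j}\sum_{\ell\in S}\ \sum_{y\in I:\ y_\ell+y\in[n]}\omega\Big(\frac jn,\frac{y_\ell+y}n\Big)\,\xi_{S_\ell+y}(j-1).
\]
Replace $\xi$ by $f$ and $Z_j$ by $nz(j/n)$. By \eqref{Z} this causes an error of at most $Cm\Delta_{m+2}(j-1)+o(1)$, where $C$ does not depend on $m$. By \eqref{rate} the resulting expression is the increment of $\sum_{y\in I}f_{S+y}$, up to $o(1)$. By Theorem~\ref{freedman} and a union bound, whp the martingale parts of all the $N$ stay below $n^{2/3}$. So whp
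\[
\Delta_m(i)\le\frac{Cm}n\sum_{j<i}\Delta_{m+2}(j)+o(1)\qquad\text{for all }i<\tau_0 .
\]
Let $d_m(t)$ be the infimum of all $x$ such that whp $\Delta_m(j)\le x$ for all $j<\tau_0$ with $j\le tn$. These functions are non-decreasing, bounded by $1$, and satisfy $d_m(t)\le Cm\int_0^td_{m+2}(s)\,ds$. Suppose that they all vanish on $[0,t_0]$, as they do for $t_0=0$. Iterating $p$ times gives
\[
d_m(t_0+h)\le m(m+2)\cdots(m+2p-2)\frac{(Ch)^p}{p!}\le2^m(4Ch)^p .
\]
Taking $h=1/(8C)$ and $p\to\infty$, we see that they all vanish on $[0,t_0+h]$. Finitely many such steps prove the lemma.
\end{proof}

\paragraph{Proof of Proposition~\ref{first}.}
By Lemma~\ref{hier} and \eqref{Z}, whp $k_{\tau_0}<\varepsilon n$ and $Z_i=nz(i/n)+o(n)$ for all $i<\tau_0$. Since $s_i\ge Z_i/W$, the first claim follows from \eqref{basic}.

For the second, split the rows into groups of $hn$ consecutive ones. In a group starting at row $tn$, a diagonal passes through an interval of at most $hn$ columns. By Lemma~\ref{hier} and \eqref{basic}, at most $hn(1-t)^{\gamma_0}+o(n)$ of them are empty. So the total load is bounded by a sum that tends to $\int_0^{1-\varepsilon}(1-t)^{\gamma_0-1}dt\le1/\gamma_0$ as $n\to\infty$ and then $h\to0$.\qed

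\section{The Last Rows}\label{sec:last}

This section is devoted to the following statement.

\begin{prop}\label{last}
There are constants $\theta,\gamma>0$ and a random row $\tau$ such that the queens in rows $1,\dots,\tau-1$ do not attack each other and the following holds. For every $q$,
\[
\Pb(k_\tau\ge m)\le C_qm^{-q}+o(1)\qquad\text{uniformly in }m\ge1 .
\]
Moreover, whp these queens satisfy
\begin{enumerate}
\item[(E1)] among any $L$ consecutive squares of a row or a column, at least $\theta L$ are open;
\item[(E2)] if $R,S\subseteq[n]$ have size at least $n^{\gamma/8}$, then at least $\theta|R||S|/2$ squares of $R\times S$ are open.
\end{enumerate}
\end{prop}

The order in which the constants are chosen matters, so we list them at once. Let
\[
H=\frac2{\gamma_0c_0}+1,\qquad\theta=\frac{e^{-4WH}}2,\qquad\gamma=\frac\theta W,\qquad m_0=\Big\lceil\frac{12}\gamma\Big\rceil .
\]
For $0<\beta\le c_0$ let
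\[
\Gamma(\beta)=W^3\exp\Big(6WH+\frac{2W}\beta\Big(1+\ln\frac4{\theta\beta}\Big)\Big),\qquad G(\beta)=\frac{8\Gamma(\beta)}{\theta^3\beta},
\]
and put
\[
B=3+\frac{2G(c_0)}{\gamma_0},\qquad\delta=\frac1{33eB^2},\qquad c=\min\Big\{c_0,\frac\delta{32}\Big\},\qquad\eta=\frac{\theta c}4 .
\]
Finally, $\varepsilon\le\eta$ is sufficiently small and $K$ is sufficiently large in terms of all of these. We write
\[
n_0=\lfloor n^{\gamma/4}\rfloor,\qquad\psi(k)=m_0+m_0k(k/n)^{\gamma/2},
\]
and note that $\psi(k)\le2m_0$ for $k\le2n_0$. The \emph{blocks} are the sets of rows $I_p=\{j:2^{p-1}<k_j\le2^p\}$.

Let $\tau$ be the first row $i$ for which one of the following is true when the row is reached.
\begin{enumerate}
\item[(C1)] $s_i<ck_i$; or $k_i\ge\varepsilon^2n$ and $s_i<c_0k_i$.
\item[(C2)] $k_i=2^p\le\eta n_0$, and some empty column has fewer than $ck_i$ open squares in the rows of $I_p$.
\item[(C3)] $k_i\le2\varepsilon n$, and some $k_i$ consecutive columns include more than $\psi(k_i)$ empty ones; or $k_i\ge\varepsilon n$, and some diagonal has total load more than $2/\gamma_0$ in rows $1,\dots,i$.
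\item[(C4)] $k_i<K$.
\end{enumerate}
We stop the process at this moment, so only rows $j<\tau$ receive a queen. All these queens are placed on safe squares.

We record three consequences of the definition. First, if $2^p\le2\varepsilon n$, then by (C3)
\begin{equation}\label{blockload}
\text{every diagonal has load at most }2\psi(2^p)/2^p\text{ in the rows }j<\tau\text{ of }I_p .
\end{equation}
Summing over $K\le2^p\le2\varepsilon n$, its load in the rows $j<\tau$ with $k_j\le\varepsilon n$ is at most some $\lambda=O(1/K+\varepsilon^{\gamma/2})$. We may therefore assume that $\lambda\le\min\{c,1/G(c)\}$. Second, by (C1) and (C3), every diagonal $\ell$ satisfies
\begin{equation}\label{hazard}
\sum_{j<\tau}\frac{\mathbf 1\{\ell\text{ meets row }j\text{ in an empty column}\}}{s_j}\le\frac2{\gamma_0c_0}+\frac\lambda c\le H .
\end{equation}
Third, suppose that a queen in one of the last $n_0$ rows attacks a later square of column $y$ diagonally. Then its column is within distance $n_0-1$ of $y$ and was empty when the row with $k_j=n_0$ was reached. By (C3) there are at most $2\psi(n_0)\le4m_0$ such columns. Hence
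\begin{equation}\label{few}
\text{the queens in rows }j<\tau\text{ with }k_j\le n_0\text{ close at most }4m_0\text{ later squares of any column.}
\end{equation}

Our first lemma says that a positive fraction of any prescribed set of squares stays open.

\begin{lem}\label{survive}
There is a $\theta'>0$ such that the following holds. Suppose that a row $j_0\le\tau$ has been reached, and consider $N$ open squares, no two on a common diagonal. With conditional probability at least $1-2e^{-\theta'N}$, at least $\theta N$ of them are still open when the process stops.
\end{lem}

\begin{proof}
For one of these squares $v$ and $j_0\le j<\tau$, let $p_v(j)$ be the conditional probability that the queen of row $j$ lands on a diagonal of $v$. Then $p_v(j)\le2W/(cK)\le1/2$, and $\sum_jp_v(j)\le2WH$ by \eqref{hazard}. So
\[
M_j=\sum_v\mathbf 1\{v\text{ is open after row }j\}\prod_{j_0\le j'\le j}(1-p_v(j'))^{-1}
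\]
is a martingale starting from $N$, and each of its terms is at most $b=e^{4WH}$. A queen closes at most two of the squares. Thus the increments are at most $2b$ in absolute value, and the conditional variances sum to at most $2b^2\sum_{v,j}p_v(j)\le4b^2WHN$. By Theorem~\ref{freedman}, with the stated probability the final value is at least $N/2$. Then at least $N/(2b)=\theta N$ squares are open.
\end{proof}

Let $\mathcal E$ be the event that, when the process stops, (E1) and (E2) hold and moreover
\begin{enumerate}
\item[(E3)] for each $j<\tau$ with $k_j\ge n_0$, at least $\theta s_j$ of the squares that were safe in row $j$ are open.
\end{enumerate}

\begin{lem}\label{good}
Whp $\mathcal E$ holds, $k_\tau<\varepsilon^2n$, and (C3) fails at $\tau$.
\end{lem}

\begin{proof}
Properties (E1) and (E3) follow from Lemma~\ref{survive} and a union bound. As $n^{2L}e^{-\theta'L^2}=o(1)$, we also get that whp at least $\theta L^2$ squares of $R'\times S'$ are open whenever $|R'|=|S'|=L$ and no two of these squares share a diagonal. Uniformly random $L$-subsets of the sets in (E2) have the latter property with probability $1-O(L^4n^{-\gamma/8})$. Averaging over them gives (E2).

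By Proposition~\ref{first}, applied with $\varepsilon^2$, whp neither (C1) with $k_i\ge\varepsilon^2n$ nor the second part of (C3) occurs. It remains to exclude the first part of (C3). Fix $i$ with $k=k_i\le2\varepsilon n$ and a set of $u$ columns. Suppose that $\tau\ge i$, that (E1) holds, and that these columns are empty when row $i$ is reached. Each of them then had at least $\theta L$ safe squares in any $L$ consecutive earlier rows. A safe square of row $j$ is chosen with probability at least $1/(Wk_j)$. So the conditional probabilities of placing a queen in one of these columns sum to at least $u\gamma\ln(n/(k+2L))$. By Fact~\ref{fact}(b), the event in question has probability at most $((k+2L)/n)^{\gamma u}$.

Take $u=\lceil\psi(k)\rceil$. The probability that $\tau\ge i$, (E1) holds and a given interval of $k$ columns contains $u$ empty ones is at most
\[
\Big(\frac{ek}u\Big(\frac{k+2L}n\Big)^\gamma\Big)^u .
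\]
For $k<L$ the base is at most $n^{-\gamma/2}$, and for $k\ge L$ it is at most $(k/n)^{\gamma/2}$. We have $u\ge12/\gamma$, and $u\ge n^{1/4}$ if $k>\sqrt n$. So the bound is at most $n^{-3}$ in all cases. A union bound over $i$ and the intervals finishes the proof.
\end{proof}

For the next three lemmas we fix a row $i$ with $K\le k=k_i<\varepsilon^2n$. A \emph{placement} $\sigma$ consists of non-attacking queens $(j,\sigma(j))$ for $1\le j<i$. The greedy phase produces it with probability
\begin{equation}\label{prob}
\Pb(\sigma)=\prod_{j<i}\frac{\omega(j/n,\sigma(j)/n)}{Z_j(\sigma)} .
\end{equation}
We call $\sigma$ \emph{good} if it leads to $\tau=i$ and $\mathcal E$. A row $j<i$ is \emph{movable} if $k_j>k^*=\max\{n_0,k/\eta\}$. The following lemma is the central step. It allows us to clear prescribed diagonals at a bounded cost each, without changing the set of empty columns.

\begin{lem}\label{switch}
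Let $Y$ be a set of $k$ columns and $\mathcal D$ a set of at most $2L$ diagonals. Let $\mathcal G$ be a set of good placements whose set of empty columns is $Y$, and whose queens on $\mathcal D$ all lie in movable rows. Let $\mathcal G'$ consist of all placements whose set of empty columns is $Y$, which have no queen on $\mathcal D$, and which differ from some member of $\mathcal G$ in at most $3|\mathcal D|$ rows. Then $\Pb(\mathcal G)\le B^{|\mathcal D|}\,\Pb(\mathcal G')$.
\end{lem}

\begin{proof}
For a movable row $j$, let $\beta_j=c_0$ if $k_j\ge\varepsilon n$, and $\beta_j=c$ otherwise. Set
\[
J_j=\{j'>j:\ k_{j'}>\theta\beta_jk_j/4\}.
\]
All these rows precede $i$. Since $\varepsilon\le\eta$, condition (C1) shows that a good placement has $s_{j'}\ge\beta_jk_{j'}$ for all $j'\in J_j\cup\{j\}$.

Let $\sigma\in\mathcal G$. A \emph{rotation} at $j$ is given by $j_1,j_2\in J_j$ such that the squares
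\[
(j,\sigma(j_1)),\qquad(j_1,\sigma(j_2)),\qquad(j_2,\sigma(j))
\]
are open in $\sigma$. It moves the queens of the rows $j,j_1,j_2$ to these squares.

\smallskip\noindent\emph{Counting rotations.}
By (E3), row $j$ has at least $\theta\beta_jk_j$ open squares in columns that were empty when it was reached. At most $\theta\beta_jk_j/4$ columns are still empty after the rows of $J_j$. So the first square is open for at least $3\theta\beta_jk_j/4$ rows $j_1\in J_j$. By (E1), the third square is open for at least $\theta k_j/2$ rows $j_2\in J_j$. Applying (E2) to the rows $j_1$ and the columns $\sigma(j_2)$, we obtain at least $3\theta^3\beta_jk_j^2/16$ rotations.

Now go through $\mathcal D$ in a fixed order. Whenever the current diagonal carries a queen that has not yet been moved, say in row $j$, perform a uniformly random \emph{admissible} rotation at $j$. This means that
\begin{itemize}
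\item the rows $j_1,j_2$ were not used in an earlier rotation, and their queens are not on $\mathcal D$;
\item the three new squares are not on $\mathcal D$, and share no diagonal with each other or with the new squares of earlier rotations.
\end{itemize}
These are $O(L)$ restrictions, and each of them excludes $O(k_j)$ pairs $(j_1,j_2)$. As $k_j>n_0$, at least $\theta^3\beta_jk_j^2/8$ rotations are admissible. The outcome $\sigma'$ belongs to $\mathcal G'$.

\smallskip\noindent\emph{Comparing probabilities.}
Consider a square of a row $j'$ that is safe in $\sigma'$, but not in $\sigma$, when this row is reached. There are two possibilities. Either, for one of the rotations, it lies in column $\sigma(j)$ or $\sigma(j_2)$ and $j'\in J_j$. Or its column is empty in $\sigma$ at that time, and it lies on one of the six diagonals vacated by a rotation. We use
\[
\frac{Z_{j'}(\sigma')}{Z_{j'}(\sigma)}\le\exp\Big(\frac{(Z_{j'}(\sigma')-Z_{j'}(\sigma))^+}{s_{j'}(\sigma)}\Big).
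\]
For each rotation, squares of the first kind contribute at most $2W\sum_{j'\in J_j}(\beta_jk_{j'})^{-1}$ to the sum of these exponents. Squares of the second kind contribute at most $6WH$, by \eqref{hazard}. Hence \eqref{prob} gives
\[
\Pb(\sigma)\le\Pb(\sigma')\prod\Gamma(\beta_j),
\]
where the product is over the rotations performed.

\smallskip\noindent\emph{Counting preimages.}
Given $\sigma'$, we can recover $\sigma$ and the rotations by specifying for each $\ell\in\mathcal D$ either that no rotation was made, or the rows $j$ and $j_1$. Indeed, $\sigma(j)$ is the column in which $\ell$ meets row $j$, and $j_2$ is the row of the queen of $\sigma'$ in that column. There are at most $k_j$ choices for $j_1$. Also, column $\sigma(j)$ is empty in $\sigma'$ when row $j$ is reached, so $\ell$ has load $1/k_j$ in row $j$ of $\sigma'$. Let $\pi(\sigma,\sigma')$ be the probability that our procedure maps $\sigma$ to $\sigma'$. Then
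\[
\sum_{\sigma\in\mathcal G}\Pb(\sigma)\pi(\sigma,\sigma')\le\Pb(\sigma')\prod_{\ell\in\mathcal D}\Big(1+\sum_{j\text{ movable}}G(\beta_j)\cdot(\text{load of }\ell\text{ in row }j\text{ of }\sigma')\Big).
\]
The placement $\sigma'$ differs from a good one in at most $6L$ columns, and $\ell$ crosses each column at most once. So the loads of $\ell$ in movable rows exceed those in a good placement by at most $6L/n_0=o(1)$ in total. Each factor is therefore at most $1+2G(c_0)/\gamma_0+G(c)\lambda+o(1)\le B$. Summing over $\sigma'\in\mathcal G'$ proves the lemma.
\end{proof}

Call a square in a row $i'\ge i$ \emph{spoilt} if it shares a diagonal with a queen in a row $j<i$ that is not movable. Put $r=\min\{\lfloor k/4\rfloor,L\}$.

\begin{lem}\label{many}
Let $Q$ be a set of at least $k/2$ squares in rows $i,\dots,n$, all in one row or all in one column, that is determined by the set of empty columns. The probability that the placement is good, fewer than $ck$ squares of $Q$ are open, and at most $ck$ are spoilt, is at most $e^{1-\delta r/2}$.
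\end{lem}

\begin{proof}
Fix the set $Y$ of empty columns, and write $\Pb(Y)$ for the total probability of all placements with this set. Fix an $r$-subset $Q'\subseteq Q$. Let $\mathcal G$ consist of the good placements with empty columns $Y$ in which no square of $Q'$ is open or spoilt.

Let $u=\lfloor\delta r\rfloor$. For each $u$-subset $U\subseteq Q'$, apply Lemma~\ref{switch} to the $2u$ diagonals through $U$, and call the resulting set $\mathcal G'_U$. In a member of $\mathcal G'_U$ all squares of $U$ are open. On the other hand, it differs from a member of $\mathcal G$ in at most $6u$ rows, so at most $12u$ squares of $Q'$ are open. Thus a placement lies in $\mathcal G'_U$ for at most $\binom{12u}u\le33^u$ sets $U$, and
\[
\binom ru\Pb(\mathcal G)\le(33B^2)^u\,\Pb(Y).
\]
As $\binom ru\ge\delta^{-u}$, this yields $\Pb(\mathcal G)\le e^{-u}\Pb(Y)\le e^{1-\delta r}\Pb(Y)$.

On the event in the lemma, a uniformly random $Q'$ avoids all open and all spoilt squares with probability at least $(1-8c)^r\ge e^{-16cr}\ge e^{-\delta r/2}$. Averaging over $Q'$ and summing over $Y$ completes the proof.
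\end{proof}

It remains to bound the number of spoilt squares in row $i$.

\begin{lem}\label{spoilt}
For every $q\ge1$, the probability that $\tau=i$ and more than $ck$ squares of row $i$ in empty columns are spoilt is at most $C_qk^{-q}$.
\end{lem}

\begin{proof}
Only blocks with $k<2^p<2k^*$ matter, and $k^*\le\varepsilon n$. Let $M_p$ count the pairs $(j,y)$ such that $j\in I_p$, $j<\min\{i,\tau\}$, column $y$ is empty when row $j$ is reached, and the queen of row $j$ lands on a diagonal of $(i,y)$. Each row contributes at most two pairs. At the start of the block there are $2^p$ empty columns, which give $2^{p+1}$ relevant diagonals. By \eqref{blockload} and (C1), the conditional expectations of the contributions sum to at most $\mu_p=4W\psi(2^p)/c$.

Suppose first that $k>\eta n_0$. Then $k^*=k/\eta$, the number of blocks is bounded, and $\sum_p\mu_p=O(1+k\varepsilon^{\gamma/2})$, with a constant that does not depend on $\varepsilon$. This is at most $ck/8$. By Fact~\ref{fact}(a), $\Pb(\sum_pM_p>ck)\le e^{-ck/2}$.

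Now let $k\le\eta n_0$. Then $2^p<2n_0$, so $\mu_p=O(1)$. By Fact~\ref{fact}(a) all moments of $M_p$ are bounded, uniformly in $p$. On $\{\tau=i\}$, let $M'_p$ count those pairs whose column is still empty when row $i$ is reached, and let $M'_p=0$ otherwise.

Consider such a column and a block $I_{p'}$ with $p'<p$ and $2k\le2^{p'}\le\eta n_0$. By (C2) and \eqref{few}, at least $c2^{p'}-4m_0\ge c2^{p'-1}$ of its squares in this block were safe when their rows were reached. So the conditional probabilities of filling the column during this block sum to at least $c/(2W)$. There are at least $p-\log_2k-O(1)$ such blocks. Given the history up to the end of $I_p$, Fact~\ref{fact}(b) shows that each pair counted by $M_p$ is counted by $M'_p$ with probability at most
\[
d_p=C(k/2^p)^{c/(2W)} .
\]
For the block that contains row $i$ this is trivial if $C$ is large. It follows that $\Ex[(M'_p)^q]\le d_p\,\Ex[M_p^{q+1}]=O(d_p)$. The $d_p$ decrease geometrically, so by Minkowski's inequality $\sum_pM'_p$ has a bounded $q$-th moment. Markov's inequality gives the claim.
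\end{proof}

\paragraph{Proof of Proposition~\ref{last}.}
By Lemma~\ref{good} we may assume that $\mathcal E$ holds, that $k_\tau<\varepsilon^2n$, and that (C3) fails at $\tau$. Suppose that $\tau=i$, where $k=k_i\ge K$. Then (C1) or (C2) holds at $i$.

For (C1) we apply Lemmas~\ref{many} and~\ref{spoilt}, with $Q$ consisting of the squares of row $i$ in empty columns. For (C2) we apply Lemma~\ref{many} to each of the $k$ empty columns, with $Q$ consisting of its squares in the current block. In this case $k^*=n_0$, so by \eqref{few} at most $4m_0\le ck$ of these squares are spoilt. Altogether, for $m\ge K$,
\[
\Pb(k_\tau\ge m)\le o(1)+\sum_{m\le k\le n}\Big((k+1)\,e^{1-\delta\min\{\lfloor k/4\rfloor,L\}/2}+C_{q+1}k^{-q-1}\Big).
\]
Since $n^2e^{-\delta L/2}=o(1)$, this is $O(m^{-q})+o(1)$. Values $m<K$ are covered by enlarging the constant.\qed

\section{The Repair Phase}\label{sec:repair}

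In this section we assume that $k_\tau\le L$ and that the first $\tau-1$ queens satisfy (E1) and (E2). By Proposition~\ref{last} this is the case whp. During the rest of the greedy phase and the first $L$ repairs, at most $2L$ queens are added or moved. So throughout this period
\begin{itemize}
\item every row and every column has at least $\theta n/2$ open squares;
\item if $R,S\subseteq[n]$ have size at least $\theta n/6$, then at least a fraction $\theta/4$ of $R\times S$ is open;
\item all but $O(L)$ columns contain exactly one queen, and every diagonal contains $O(L)$ queens.
\end{itemize}
In particular, every row has squares with at most one conflict. Hence $X_n\le k_\tau$, and no repair in this period increases the number of attacking pairs.

\begin{prop}\label{repair}
Suppose that after at most $L-4$ repairs there are $x\ge1$ attacking pairs. Then the next four repairs reduce this number with conditional probability at least $\theta^4/(768x^2)$.
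\end{prop}

\begin{proof}
If the row of the selected queen has a square without conflicts, then the number of pairs drops. Otherwise the queen moves to a uniformly random square among at most $n$ squares with one conflict. These include every open square of its row whose column holds exactly one queen, from another row. So it suffices to bound the probability of the following sequence of moves, assuming that no drop occurs on the way.

With probability at least $\theta/3$, the first repair moves a queen into an occupied column. Afterwards some column $y$ is empty. Let $S$ be the set of columns that hold exactly one queen, in a row $j$ such that $(j,y)$ is open. Then $|S|\ge\theta n/3$. Call a row \emph{rich} if it has at least $\theta^2n/15$ open squares in the columns of $S$. By the second property above, fewer than $\theta n/6$ rows are not rich.

Whichever queen is selected in the second repair, with probability at least $\theta/4$ it moves to an open square in the column of a single other queen, whose row $j_1$ is rich. That queen is now attacked, and the third repair selects it with probability at least $1/(2x)$.

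With probability at least $\theta^2/16$ it moves to an open square in a column of $S$ that still holds its single original queen, in a row $j_2$, in such a way that $(j_2,y)$ is open after the move. Indeed, the second repair rules out $O(1)$ columns of $S$. The new position in row $j_1$ attacks $(j_2,y)$ only if the queen of row $j_2$ lies on a diagonal of $(j_1,y)$, which rules out $O(L)$ more.

Finally, the fourth repair selects the queen of row $j_2$ with probability at least $1/(2x)$. Column $y$ is still empty, so $(j_2,y)$ has no conflicts and the number of pairs drops.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
The bound for $X_n$ follows from Proposition~\ref{last}, since whp $X_n\le k_\tau$. For $T_n$ we may assume that $m$ is large. We may also assume that $m\le L$, as the bound for $m=L$ is $o(1)$.

Put $x=m^{1/4}$, and suppose that $k_\tau\le x$ and that (E1) and (E2) hold. Split the first $m-1$ repairs into at least $m/5$ groups of four. By Proposition~\ref{repair}, as long as an attacking pair is left, each group removes one with conditional probability at least $\theta^4/(768x^2)$. At most $x$ removals are needed. Comparing with a binomial random variable of mean $\Omega(x^2)$, we obtain
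\[
\Pb(T_n\ge m)\le\Pb(k_\tau>m^{1/4})+e^{-\Omega(\sqrt m)}+o(1).
\]
The theorem follows from Proposition~\ref{last}, applied with $4q$ in place of $q$.\qed

\begin{thebibliography}{99}
\bibitem{BS09} J.~Bell and B.~Stevens. A survey of known results and research areas for $n$-queens. \emph{Discrete Math.} 309 (2009), 1--31.
\bibitem{BK21} C.~Bowtell and P.~Keevash. The $n$-queens problem. arXiv:2109.08083.
\bibitem{Fre75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{Lan75} O.~E. Lanford. Time evolution of large classical systems. In \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38, Springer, 1975, 1--111.
\bibitem{LS22} Z.~Luria and M.~Simkin. A lower bound for the $n$-queens problem. In \emph{Proc. SODA}, 2022. arXiv:2105.11431.
\bibitem{MW90} B.~D. McKay and N.~C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms} 11 (1990), 52--67.
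\bibitem{MJPL90} S.~Minton, M.~D. Johnston, A.~B. Philips and P.~Laird. Solving large-scale constraint-satisfaction and scheduling problems using a heuristic repair method. In \emph{Proc. AAAI}, 1990, 17--24.
\bibitem{MJPL92} S.~Minton, M.~D. Johnston, A.~B. Philips and P.~Laird. Minimizing conflicts: a heuristic repair method for constraint satisfaction and scheduling problems. \emph{Artificial Intelligence} 58 (1992), 161--205.
\bibitem{Mor92} P.~Morris. On the density of solutions in equilibrium points for the queens problem. In \emph{Proc. AAAI}, 1992.
\bibitem{RN} S.~Russell and P.~Norvig. \emph{Artificial Intelligence: A Modern Approach}, 3rd edition. Prentice Hall, 2010, Section~6.4.
\bibitem{Sim23} M.~Simkin. The number of $n$-queens configurations. \emph{Adv. Math.} 427 (2023). arXiv:2107.13460.
\bibitem{SG94} R.~Sosi\v{c} and J.~Gu. Efficient local search with conflict minimization: a case study of the $n$-queens problem. \emph{IEEE Trans. Knowl. Data Eng.} 6 (1994), 661--668.
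\bibitem{Wor95} N.~C. Wormald. Differential equations for random processes and random graphs. \emph{Ann. Appl. Probab.} 5 (1995), 1217--1235.
\end{thebibliography}

\end{document}
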